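\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\slh}{\widehat{s\ell}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcounter{res}
\newenvironment{result}
{\begin{itemize}\item\refstepcounter{res}\textbf{Result \theres.}}
{\end{itemize}}

\title{\bfseries Negative KdV and mKdV flows for all affine Lie algebras
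and their inverse gauge-Miura transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\slh(r+1)$, a gauge-Miura transformation is known to send $r+1$
consecutive negative mKdV flows to one negative KdV flow. We establish this
correspondence for every affine Lie algebra, twisted or not, and every vertex
of its Dynkin diagram, and we determine all preimages of a given KdV solution.
In the standard untwisted case the number of merging flows is the Coxeter
number. A generic KdV solution comes only from the last of them, where its
preimages form a free orbit of the Weyl group and are found without any
integration. We also classify the negative flows over every constant vacuum and
every real periodic background. They are governed by a Heisenberg subalgebra of
the centralizer of the mean field, and on real periodic fields they commute with
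each other and with the positive flows. The known Type-I and Type-II hierarchies
are the two extreme cases: there are three types for $\slh(3)$ and seven for
$\slh(4)$. Real periodic backgrounds produce no type beyond those of constant
vacua.
\end{abstract}

\tableofcontents

\section{Introduction}

Miura's substitution $u=v^2-\pa_xv$ turns solutions of the mKdV equation into
solutions of the KdV equation \cite{Miura}. Drinfeld and Sokolov \cite{DS}
attached an mKdV hierarchy to each affine Lie algebra, a KdV hierarchy to each
vertex of its Dynkin diagram, and a Miura map to each such pair. These
hierarchies also have \emph{negative flows}. Among them are the affine Toda
field theories and their higher analogs \cite{DS,Miramontes}, the negative even
mKdV equations \cite{GFMZ}, and the equations obtained by inverting the KdV
recursion operator \cite{Verosky,Schiff,Hone}.

Adans, Fran\c ca, Gomes, Lobo and Zimerman \cite{AFGLZ} studied the action of
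the Miura map, viewed as a gauge transformation, on the negative flows of
$\slh(r+1)$. They found that blocks of $r+1$ mKdV flows merge into a single KdV
flow, and they divided the mKdV flows into a Type-I hierarchy with zero vacuum
and a Type-II hierarchy with nonzero vacuum. They asked what happens for other
algebras, and whether finite-gap backgrounds lead to a third type. The
correspondence has since been extended to the supersymmetric KdV hierarchy
\cite{super}, and the two types have been placed in a common Riemann-Hilbert
framework \cite{RHB}. Negative mKdV flows for $A_{2r}^{(2)}$ appear in
\cite{twisted}. On the KdV side, Adler \cite{Adler} constructed negative flows
for scalar Lax operators of orders three and four, including the Sawada-Kotera
and Kaup-Kupershmidt reductions, and observed that the residue of the temporal
potential yields first integrals. We are not aware of a treatment of the
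correspondence for general algebras, or of a description of its image and fibers
in arbitrary rank, even for $\slh(r+1)$.

In this paper we solve three problems for an arbitrary affine Lie algebra.
First, we find which mKdV flows merge, for any choice of vertex
(Result~\ref{r:blocks}). Second, we invert the correspondence
(Results~\ref{r:lift} and~\ref{r:weyl}). The members of a block turn out to play
very different roles. For $\slh(r+1)$, a generic solution of a negative KdV flow
has exactly $(r+1)!$ preimages in the last flow of the block and none in the
other $r$. Third, we classify the negative flows over constant vacua and real
periodic backgrounds and prove their commutativity
(Results~\ref{r:vac}--\ref{r:types}). This also corrects the dichotomy in
\cite[sec.~8.4]{AFGLZ}, whose argument for nonzero vacua requires that no root
vanish on the vacuum.

Several of our tools are borrowed. Gauge fixing and the dressing proof of
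commutativity come from \cite{DS}. The Miura preimages of a single operator are
known to form a flag variety \cite{Frenkel,MV}, and Weyl groups are known to act
through Riccati-type B\"acklund transformations in the theory of Painlev\'e
equations and of the Bethe ansatz \cite{NY,MV,BSZ}. Heisenberg subalgebras
of loop algebras were classified in \cite{KP}. The main new steps are the
criterion \eqref{criterion}, which selects the flags compatible with a given
negative flow, and the nonvanishing property \eqref{nonzero}, which identifies
the Heisenberg subalgebra of a background.

The plan is the following. Sec.~\ref{s:sl2} recalls the case of $\slh(2)$.
Sec.~\ref{s:flows} defines the negative flows in general,
sec.~\ref{s:gauge} maps them into each other, and sec.~\ref{s:inverse} inverts
the map. Vacua and commuting flows occupy sec.~\ref{s:heis}. The standard facts
that we use, labelled (A1)--(A5), are stated in appendix~\ref{s:app}.

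\section{Negative flows for $\slh(2)$}
\label{s:sl2}

We start with the simplest case, which is essentially known
\cite{Schiff,Hone,AFGLZ,Adler}. Let $e,f,H$ be the usual basis of $s\ell(2)$
and $E=e+\lambda f$. For the gauge potentials $A_x=E+vH$ and
$A_t=\lambda^{-1}(\xi H+ye)+\tilde yf$, the zero curvature condition
$[\pa_x+A_x,\pa_t+A_t]=0$ reads
\be\label{sl2m}
\xi_x=0,\qquad y_x+2vy=2\xi,\qquad \tilde y_x-2v\tilde y=-2\xi,\qquad
v_t=\tilde y-y .
\ee
For $\xi=0$ this is the $t_{-1}$ flow, namely sinh-Gordon and its degenerations.
For $\xi\neq0$ it is the $t_{-2}$ flow. The gauge transformation $S=\exp(vf)$
gives $A_x=E+uf$ and $A_t=wf+\lambda^{-1}R$, where $u=v^2-v_x$, $w=y$ and
\be
R=\begin{pmatrix} w_x/2 & w\\ uw-w_{xx}/2 & -w_x/2\end{pmatrix}.
\ee
Both flows thus lead to the negative KdV equation
\be\label{sl2k}
u_t=2w_x,\qquad w_{xxx}=4uw_x+2u_xw .
\ee

Although $\xi$ is absent from \eqref{sl2k}, it survives in the first integral
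$-\det R=\xi^2$. Given a solution with $w\neq0$, either square root $\xi$ yields
a preimage
\be\label{sl2inv}
v=\frac{2\xi-w_x}{2w}.
\ee
So a solution with $\det R\neq0$ has two preimages in the $t_{-2}$ flow and none
in the $t_{-1}$ flow. Formula \eqref{sl2inv} says that $(1,v)^T$ is an
eigenvector of $R$. This is the form in which it will generalize.

\section{Negative mKdV and KdV flows for general algebras}
\label{s:flows}

Let $\G$ be a centerless affine Lie algebra with twist $k\in\{1,2,3\}$,
Chevalley generators $e_i,f_i,H_i$ ($i=0,\dots,r$), marks $a_i$ and Coxeter
number $h=\sum a_i$. We fix a vertex $m$ and use two gradations. In the
principal gradation $\G=\bigoplus\G_j$, every $e_i$ has \emph{grade} one and
$\G_0=\fh$. In the gradation $\G=\bigoplus\G^n$, the generator $e_m$ has
\emph{level} one and the other $e_i$ have level zero. The loop parameter
$\lambda$ has grade $kh$ and level $ka_m$. The \emph{standard untwisted case} is
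$\G=\fg[\lambda,\lambda^{-1}]$ with $m=0$, where the level is the power of
$\lambda$.

The subalgebra $\G^0=\fn_-\oplus\fh\oplus\fn_+$ is semisimple of rank $r$. We
write $\fb_\pm=\fh\oplus\fn_\pm$, and denote by $G\supset B_\pm\supset N_\pm$
the corresponding groups and by $W$ the Weyl group of $G$. Adjoint actions are
written as conjugations. Note that
\be\label{split}
\G_{\ge0}=\fb_+\oplus\G^{>0},\qquad \G_{<0}=\fn_-\oplus\G^{<0}.
\ee
Finally, $E=\sum_ie_i$ and $\bar E=E-e_m\in\fn_+$.

\subsection{Negative mKdV flows}

The Lax operator is $\LL=\pa_x+E+v$ with $v\in\fh$. As in \cite{AFGLZ}, the
$t_{-N}$ flow is the zero curvature equation
\be\label{mkdv}
\pa_tv=\pa_xD+[E+v,D],\qquad D=D^{(-N)}+\dots+D^{(-1)},\qquad D^{(j)}\in\G_j .
\ee
It splits into
\be\label{mkdv2}
\pa_xD=-[E+v,D]_{<0},\qquad \pa_tv=[E,D^{(-1)}].
\ee
Solving the first equation by quadratures gives the usual integro-differential
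form. We call the pair $(v,D)$ a solution, so that the constants of integration,
which may depend on $t$, are part of the data. A solution of $t_{-N}$ with
$D^{(-N)}=0$ is a solution of $t_{-N+1}$.

If we integrate the first equation in \eqref{mkdv2} from $x_0$ and the second
from $t_0$, we obtain a fixed point problem that is a contraction on a small
polydisc. Hence local solutions exist for arbitrary holomorphic data $D(x_0,t)$
and $v(x,t_0)$.

\subsection{Negative KdV flows}

Choose a graded subspace $V\subset\fn_-$ with $\fb_-=V\oplus[\bar E,\fn_-]$. The
KdV Lax operator is $\pa_x+E+q$ with $q\in V$. We define the negative KdV flow
\emph{of level $n\geq1$} by
\be\label{kdv}
\pa_tq=\pa_xM+[E+q,M],\qquad M=M_0+M_1+\dots+M_n,\qquad
M_0\in\fn_-,\quad M_j\in\G^{-j}.
\ee
For $\slh(r+1)$ and $m=0$, the lowest term of $M$ is proportional to
$\lambda^{-n}E_{-(\alpha_1+\dots+\alpha_r)}$, and \eqref{kdv} is the KdV flow
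labelled $t_{-N}$, $N=(n-1)(r+1)+1$, in \cite{AFGLZ}. Organizing the ansatz by
level is what allows a uniform definition.

\section{Gauge transformation for negative flows}
\label{s:gauge}

By (A3) there is a unique $N_-$-valued function $S=S[v]$ that brings
$\pa_x+\bar E+v$ to the form $\pa_x+\bar E+q$ with $q\in V$. Since $N_-$ fixes
$e_m$, we obtain the \emph{gauge-Miura transformation}
\be\label{miura}
\pa_x+E+q=S\,\LL\,S^{-1},\qquad M=SDS^{-1}-(\pa_tS)S^{-1}.
\ee
The pair $(q,M)$ has zero curvature. The group $N_-$ preserves $\fn_-$ and each
level, and $(\pa_tS)S^{-1}\in\fn_-$. By \eqref{split}, $M$ therefore has the
form \eqref{kdv}, and for $j\geq1$ its component $M_j$ vanishes exactly when the
level $-j$ component of $D$ does. It remains to see which levels can occur in
$D$.

Let $\mu(n)$ be the smallest grade that occurs in $\G^n$, so that $-\mu(n)$ is
the largest grade in $\G^{-n}$. The grade $\mu(n+1)$ is attained by a nonzero
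iterated commutator $[e_{i_1},[e_{i_2},\dots]]$. Removing its outer generators,
up to and including the first $e_m$, leaves a nonzero element of level $n$ and
smaller grade. Hence
\be
1=\mu(1)<\mu(2)<\cdots .
\ee
It follows that $D$ has no component below level $-n$ when $N<\mu(n+1)$. When
$N\ge\mu(n+1)$ some solutions have one, because $D(x_0,t)$ is arbitrary.

To compute $\mu$, define $\rho\in\fh$ by $\alpha_i(\rho)=1$ for $i\ne m$. Then
$\alpha_m(\rho)=1-h/a_m$, and checking on the generators shows that the grade
acts on $\G^n$ as
\be\label{grade}
\frac{nh}{a_m}+\ad\rho .
\ee
The element $2\rho$ belongs to a principal $s\ell(2)$ triple of $\G^0$, so the
spectrum of $\ad\rho$ on $\G^n$ is symmetric about zero. Let $j_n$ be its
largest eigenvalue, which is the highest spin in $\G^n$. We have proved:

\begin{result}\label{r:blocks}
For any affine Lie algebra and any vertex $m$, the transformation \eqref{miura}
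maps all solutions of $t_{-N}$ into the KdV flow of level $n$ if and only if
$N<\mu(n+1)$, where
\be
\mu(n)=\frac{nh}{a_m}-j_n .
\ee
The flows whose image has level exactly $n$ form the \emph{block}
$\mu(n)\le N<\mu(n+1)$, which has $h/a_m+j_n-j_{n+1}\geq1$ members:
\be
\begin{tikzcd}[row sep=0.2em, column sep=3em]
t^{\text{mKdV}}_{-\mu(n)} \arrow[dr,"S"] & \\
\quad\vdots\quad \arrow[r] & \text{KdV of level } n\\
t^{\text{mKdV}}_{-\mu(n+1)+1} \arrow[ur,swap,"S"] &
\end{tikzcd}
\ee
\end{result}

Multiplication by $\lambda$ shows that $j_n$ has period $ka_m$, so the block
sizes repeat with this period. In the standard untwisted case the correspondence
is thus \emph{$h$-to-1}. For example, it is $2r$-to-1 for $B_r$ and $C_r$,
6-to-1 for $G_2$ and 30-to-1 for $E_8$.

In general $j_1=h/a_m-1$, $j_{-n}=j_n$, and $j_0$ is the largest height of a
root of $\G^0$. These relations give the table below. The last line also uses
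that $\G^2$ is one-dimensional there.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\G$ & $\G^0$ & $h$ & $a_m$ & $j_1,\dots,j_{ka_m}$ & block sizes\\ \hline
$A_{2r}^{(2)}$ & $B_r$ & $2r+1$ & 1 & $2r,\ 2r-1$ & $2r+2,\ 2r$\\
$A_{2r-1}^{(2)}$ & $C_r$ & $2r-1$ & 1 & $2r-2,\ 2r-1$ & $2r-2,\ 2r$\\
$D_{r+1}^{(2)}$ & $B_r$ & $r+1$ & 1 & $r,\ 2r-1$ & $2,\ 2r$\\
$E_6^{(2)}$ & $F_4$ & 9 & 1 & $8,\ 11$ & $6,\ 12$\\
$D_4^{(3)}$ & $G_2$ & 4 & 1 & $3,\ 3,\ 5$ & $4,\ 2,\ 6$\\
$A_2^{(2)}$ & $A_1$ & 3 & 2 & $\frac12,\ 0,\ \frac12,\ 1$ & $2,\ 1,\ 1,\ 2$
\end{tabular}
\end{center}

For $\slh(r+1)$ one obtains $r$ further gauge-Miura transformations by first
conjugating with a power of $E$; compare \cite{Lobo,AFGLZ}. This conjugation
preserves the grade and is a symmetry of each flow \eqref{mkdv}. All these
transformations therefore have the same image, and we consider only
\eqref{miura}.

\section{Inverse gauge-Miura transformations}
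\label{s:inverse}

Let $(q,M)$ be a KdV solution of level $n$, holomorphic on a product of discs
$\Omega_x\times\Omega_t$, and fix $x_0\in\Omega_x$. As \eqref{sl2inv} shows, a
preimage may have poles. By a \emph{lift} we mean an mKdV solution with image
$(q,M)$ that is holomorphic outside a closed analytic subset containing no line
$t=\text{const}$. Lifts that agree on their common domain are identified.

\subsection{Lifts and flags}

Define the $G$-valued function $\Psi$ by
\be
\pa_x\Psi+(\bar E+q)\Psi=0,\qquad \Psi(x_0,t)=1 .
\ee
The spatial half of \eqref{miura} is inverted as in \cite{Frenkel,MV}, and we
recall the argument. For an $N_-$-valued function $S$, put $F=\Psi^{-1}S$. Then
\be
F^{-1}\pa_xF=S^{-1}(\bar E+q)S+S^{-1}\pa_xS\ \in\ \bar E+\fb_- .
\ee
This has the form $\bar E+v$ with $v\in\fh$ exactly when it lies in $\fb_+$,
that is, when $FB_+\in G/B_+$ does not depend on $x$. The Miura preimages of $q$
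are thus given by
\be\label{flag}
S(x,t)B_+=\Psi(x,t)\,\gamma(t),
\ee
where $\gamma:\Omega_t\to G/B_+$ is holomorphic. Different curves give different
fields $v$, because $S=S[v]$.

Conversely, \eqref{flag} determines $S$ wherever $\Psi\gamma$ lies in the open
cell $N_-B_+/B_+$. This happens somewhere on every line $t=\text{const}$. To see
it, write locally $\gamma=g(t)B_+$ and $\Phi=\Psi g$. There are finitely many
Bruhat cells, so on some open set of $x$ we have $\Phi=b_-\omega b_+$ with
holomorphic $b_\pm\in B_\pm$ and a fixed Weyl group representative $\omega$.
From $-(\pa_x\Phi)\Phi^{-1}=\bar E+q$ we get
\be
b_-^{-1}(\bar E+q)b_-\in\fb_-+\omega\fb_+\omega^{-1}.
\ee
The left side has a nonzero component along every simple root of $\G^0$. Hence
$\omega^{-1}$ keeps all simple roots positive, and the cell is the open one.

We now turn to the temporal half. For every $\gamma$, the potential
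$D=S^{-1}MS+S^{-1}\pa_tS$ lies in $\G_{<0}$ by \eqref{split}, and $(v,D)$ has
zero curvature. It solves $t_{-N}$ if and only if $D\in\G_{\ge-N}$. To test this
we use the gauge $\Phi$, which has no poles:
\be
P=\Phi^{-1}e_m\Phi\in\G^1\subset\G_{>0},\qquad
\widetilde D=\Phi^{-1}M\Phi+\Phi^{-1}\pa_t\Phi .
\ee
Here $P$ is the spatial potential, and zero curvature reads
\be\label{prop}
\pa_x\widetilde D+[P,\widetilde D]=\pa_tP .
\ee
By \eqref{flag}, $\widetilde D$ and $D$ differ by a $B_+$-valued gauge
transformation. The space $\G_{\ge-N}$ contains $\fb_+$ and is stable under
$B_+$, so it contains $D$ if and only if it contains $\widetilde D$. It also
contains $\pa_tP$ and is stable under $\ad P$. Modulo $\G_{\ge-N}$,
eq.~\eqref{prop} is therefore a \emph{homogeneous} linear differential equation
in $x$, in the finite-dimensional space $(\G^{\ge-n}+\G_{\ge-N})/\G_{\ge-N}$.
Its solution vanishes for all $x$ if and only if it vanishes at $x_0$, where
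$\Phi=g$. Therefore:

\begin{result}\label{r:lift}
For any affine Lie algebra, any vertex and any $n,N\ge1$, formula \eqref{flag}
is a bijection between the lifts of $(q,M)$ to the $t_{-N}$ flow and the
holomorphic curves $\gamma=g(t)B_+$ that satisfy
\be\label{criterion}
g^{-1}M(x_0,t)\,g+g^{-1}\pa_tg\ \in\ \G_{\ge-N}.
\ee
For $N\ge j_0$ we have $\G^0\subset\G_{\ge-N}$, so the derivative term drops out
and the condition is algebraic.
\end{result}

\subsection{First integrals and Weyl group degeneracy}

The lowest level of \eqref{kdv} is $\pa_xM_n+[\bar E+q,M_n]=0$, so that
\be\label{transport}
M_n(x,t)=\Psi\,M_n(x_0,t)\,\Psi^{-1}.
\ee
Every $G$-invariant polynomial in $M_n$ is thus independent of $x$. Suppose that
a lift exists with $N<nh/a_m$. By \eqref{grade} and \eqref{criterion},
$g^{-1}M_n(x_0,t)g$ involves only positive eigenvalues of $\ad\rho$. It tends to
zero under $\exp(-s\ad\rho)$ as $s\to\infty$, and so \emph{all homogeneous
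invariants of positive degree vanish}.

Now let $n=p\,ka_m$ with $p\geq1$. In the standard untwisted case this covers
every level. Then $M_n=\lambda^{-p}R$ with $R\in\G^0$, and the basic invariants
of $\G^0$ give $r$ first integrals $I_1(R),\dots,I_r(R)$. By periodicity
$\mu(n+1)=pkh+1$, so the last flow of the block has $N=pkh$. Multiplying the
first identity in \eqref{split} by $\lambda^{-p}$ gives
\be\label{last}
\G_{\ge-pkh}=\lambda^{-p}\fb_+\oplus\G^{>-n},\qquad
\G_{\ge-pkh+1}=\lambda^{-p}\fn_+\oplus\G^{>-n}.
\ee
For $N=pkh$ the criterion \eqref{criterion} reduces to
\be\label{borel}
g^{-1}R(x_0,t)\,g\in\xi(t)+\fn_+\qquad\text{for some }\xi(t)\in\fh ,
\ee
and for $N=pkh-1$ it is the same condition with $\xi=0$. In other words,
\emph{the lifts are the holomorphic families of Borel subalgebras that contain
$R$}. By \eqref{flag} and \eqref{transport}, condition \eqref{borel} is
equivalent to
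\be\label{alg}
S^{-1}RS\in\xi+\fn_+ ,
\ee
so the leading term of the lift is $D^{(-pkh)}=\lambda^{-p}\xi$, and
$I_j(R)=I_j(\xi)$. Since $D(x_0,t)$ is arbitrary, the first integrals take all
possible values.

Solutions of \eqref{borel} exist. Indeed, the convergent Puiseux series at any
$t_0$ form an algebraically closed field, over which $R(x_0,t)$ lies in some
Borel subalgebra by (A4). This gives a curve $\gamma$ that is holomorphic in a
fractional power of $t-t_0$, hence holomorphic near every $t\ne t_0$ close to
$t_0$. If all $I_j(R)$ vanish, then $\xi=0$. If $R$ is regular semisimple on
$\Omega_t$, the Borel subalgebras containing it form an unramified covering of
the disc with $|W|$ sheets, one for each solution $\xi(t)$ of
$I_j(\xi)=I_j(R)$. For a fixed regular $\xi$, the solution $SB_+$ of \eqref{alg}
is a morphism of $R$, so $S$ is rational in $R$. So is $v$, because the grade
zero part of \eqref{miura} gives $v=[\bar E,(\log S)^{(-1)}]$. To summarize:

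\begin{result}\label{r:weyl}
Let $(q,M)$ be a KdV solution of level $n=p\,ka_m$.
\begin{enumerate}
\item[(a)] Near every time outside a discrete set, it lifts to $t_{-pkh}$, the
last flow of the block.
\item[(b)] It lifts to $t_{-pkh+1}$, in the same local sense, if and only if
$I_1(R)=\dots=I_r(R)=0$ identically. Otherwise it lifts to no $t_{-N}$ with
$N<pkh$.
\item[(c)] In the generic case, where $R$ is regular semisimple on $\Omega_t$,
it has exactly $|W|$ lifts to $t_{-pkh}$.
\item[(d)] For a regular constant $\xi\in\fh$, it has a lift to $t_{-pkh}$ with
leading term $\lambda^{-p}\xi$ if and only if $I_j(R)=I_j(\xi)$ for all $j$.
This lift is unique, and $v(x,t)$ is a rational function of $R(x,t)$.
\end{enumerate}
\end{result}

Part (d) generalizes \eqref{sl2inv}. Once its leading term is fixed and regular,
the last mKdV flow is \emph{equivalent} to a level set of the KdV flow, and no
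Riccati equation has to be solved to pass from one to the other.

The lifts in (c) are related by explicit formulas. For any $i$ and any function
$c$ one has
\be\label{riccati}
\exp(cf_i)\,\LL\,\exp(-cf_i)=\pa_x+E+v-cH_i
+\big(c\,\alpha_i(v)-c^2-\pa_xc\big)f_i .
\ee
Take $i\ne m$ and let $y_i$ be the coefficient of $\lambda^{-p}e_i$ in $D$. By
\eqref{mkdv2}, $\pa_xy_i+\alpha_i(v)y_i=\alpha_i(\xi)$, so
$c=\alpha_i(\xi)/y_i$ cancels the last term of \eqref{riccati}. For the same $c$
we have $\exp(c\ad f_i)(\xi+y_ie_i)=s_i\xi+y_ie_i$, while the span of the other
root vectors of $\fn_+$ is preserved. By \eqref{last}, the map
\be
v\ \mapsto\ v-\frac{\alpha_i(\xi)}{y_i}\,H_i
\ee
sends the lift labelled by $\xi$ to the lift labelled by $s_i\xi$. These maps
generate a free and transitive action of $W$ on the lifts.

The assumption on $n$ cannot be dropped from (a). For $A_{2r-1}^{(2)}$ with
$\G^0=C_r$, the first block ends at $N=2r-2<h$, so the invariant quadratic form
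on $\G^{-1}$ vanishes on its image. Yet level one solutions with a nonzero value
of this form exist. It suffices to take $N$ large and suitable data
$D(x_0,t)\in\G^{-1}$, since the $x$-equation in \eqref{mkdv2} never lowers the
level.

\subsection{Toda, Tzitz\'eica and their KdV counterparts}

For $N=1$, eqs.~\eqref{mkdv2} with $v=\pa_x\phi$ give
$D=\sum_ic_i(t)e^{\alpha_i(\phi)}f_i$ and
\be
\pa_t\pa_x\phi=\sum_{i=0}^rc_i(t)\,e^{\alpha_i(\phi)}H_i .
\ee
When no $c_i$ vanishes this is the affine Toda theory, up to a $t$-dependent
shift of $\phi$ and a reparametrization of $t$. By \eqref{prop}, the grade $-1$
part of $\widetilde D$ is independent of $x$. Hence $c_i\neq0$ exactly when
$f_i$ occurs in the left side of \eqref{criterion}. We can now locate the Toda
solutions inside the two KdV counterparts proposed in \cite{AFGLZ}.

\begin{itemize}
\item \underline{$\slh(r+1)$, level one.} Put $\nabla_t=\pa_t+M_0(x_0,t)$, and
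view $\gamma$ as a flag $F_1\subset\dots\subset F_{r+1}=\mathbb C^{r+1}$. For
$N=1$, condition \eqref{criterion} says that $\im R\subset F_1$,
$F_r\subset\ker R$ and $\nabla_tF_j\subset F_{j+1}$. All $c_i$ are nonzero when
$R\ne0$ and $\nabla_tF_j\not\subset F_j$ for $j\le r$. This implies
\be\label{toda}
R(x_0,t)=\psi\chi^T,\qquad \chi^T\nabla_t^j\psi=0\quad(0\le j<r),\qquad
\chi^T\nabla_t^r\psi\ne0,
\ee
with $F_j$ spanned by $\psi,\dots,\nabla_t^{j-1}\psi$. Conversely, assume
\eqref{toda} and let $\nabla_t$ act on $\chi$ by the dual connection.
Differentiation shows that the matrix $(\nabla_t^i\chi)^T\nabla_t^j\psi$,
$0\le i,j\le r$, vanishes for $i+j<r$ and is nonzero for $i+j=r$. So
$\psi,\dots,\nabla_t^r\psi$ is a basis, and its flag has the required
properties. Thus a KdV solution comes from the affine Toda theory if and only if
\eqref{toda} holds, and its Toda lift is unique.

\item \underline{$A_2^{(2)}$ with $a_m=1$, level one.} Here $\G^0=s\ell(2)$ and
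$\G^{-1}$ has spin two. Let $q=Uf$ and let $w$ be the coefficient of $f_m$ in
$M_1$. Then \eqref{kdv} becomes $U_t=\tfrac34w_x$ together with
\be
\pa_x^5w-20Uw_{xxx}-30U_xw_{xx}+(64U^2-18U_{xx})w_x+(64UU_x-4U_{xxx})w=0,
\ee
the fourth symmetric power of $\psi_{xx}=U\psi$. With $\eta_x=4U$ and
$\eta_t=3w$, this is the KdV counterpart of the Tzitz\'eica-Bullough-Dodd model
in \cite[sec.~7.1]{AFGLZ}. Identify $\G^{-1}$ with binary quartics. For
$N\le4$, its intersection with $\G_{\ge-N}$ consists of the quartics that vanish
to order at least $5-N$ at the base point of $G/B_+=\mathbb P^1$. Hence the
lifts to $t_{-N}$ are the roots $\gamma(t)$ of the quartic $M_1(x_0,t)$ of
multiplicity at least $5-N$. Within the block, a generic solution has four
lifts, all to $t_{-4}$. The Tzitz\'eica model and its degenerations account
exactly for the fourth powers $w=\psi^4$, in agreement with the reduction noted
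in \cite{Adler}.
\end{itemize}

\section{Heisenberg subalgebras and commuting flows}
\label{s:heis}

In this section we work in the real form of $\G$ generated by the $e_i$ and
$f_i$. All functions of $x$ are smooth and have a fixed period. Let $\PP_\nu$ be
the affine space of real fields $v(x)\in\fh$ with mean value $\nu$. We call a
periodic potential $D=D^{(-N)}+\dots+D^{(-1)}$ \emph{admissible} at
$v\in\PP_\nu$ if $[\LL,D]$ is $\fh$-valued with zero mean. This says that
\eqref{mkdv} defines a velocity tangent to $\PP_\nu$. At the constant vacuum
$v=\nu$ it will turn out to be equivalent to the criterion used in \cite{AFGLZ},
namely that $D$ be constant and commute with $E+\nu$.

Let $\Z=\ker\ad\nu\subset\G$ and $\Z_+=\Z\cap\G_{>0}$. By (A5),
\be
\Z=\mathcal C\oplus\Z_1\oplus\dots\oplus\Z_s ,
\ee
where $\mathcal C$ is the center and each ideal $\Z_a$ is again a centerless
affine algebra. Its Chevalley generators $e_\beta$, $\beta\in\Pi_a$, belong to
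positive real roots of $\G$, which need not be simple. The set
$\Pi(\nu)=\bigcup_a\Pi_a$ consists of the real roots whose root vectors lie in
$\Z_+$ but not in $[\Z_+,\Z_+]$. Each $\Z_a$ has its own principal gradation,
which we call \emph{internal}. The internal grade of a root vector has the same
sign as its grade in $\G$.

\subsection{Normal form of the Lax operator}
\label{s:normal}

Consider $\nabla=\pa_x+\ad\nu$ on periodic $\G_j$-valued functions. The operator
$\pa_x+a$ is invertible on periodic functions when $a$ is real and nonzero.
Hence $\ker\nabla$ consists of the constants in $\Z$, and it is complementary to
$\im\nabla$.

Let $\mathcal B$ be the group of periodic gauge transformations
$\exp(u)\exp(\phi)$, where $\phi\in\fh$ and $u$ is a formal series of positive
grades. Conjugation by $\exp(\phi)$, with $\phi$ the zero-mean primitive of
$v-\nu$, turns $\LL$ into $\pa_x+\nu+\sum_ie^{\alpha_i(\phi)}e_i$. Conjugation
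by $\exp(u_j)$, $u_j\in\G_j$, changes the grade $j$ term by $-\nabla u_j$ and
leaves the lower grades alone. A unique $u_j\in\im\nabla$ removes the part of
that term in $\im\nabla$. Doing this for $j=1,2,\dots$ we reach a \emph{normal
form}
\be\label{nf}
\pa_x+\nu+Y,\qquad Y\text{ a constant series in }\Z_+ .
\ee
Let $c_\beta$ be the coefficient of $e_\beta$ in $Y$. We shall prove that
\be\label{nonzero}
c_\beta\neq0\qquad\text{for all }v\in\PP_\nu\text{ and all }\beta\in\Pi(\nu).
\ee

First, the vanishing of $c_\beta$ does not depend on how a normal form is
reached. Suppose that $\exp(u)\exp(\phi)$ relates two normal forms. Grade zero
shows that $\phi$ is constant, so it only rescales $c_\beta$. If $u_j$ is the
lowest term of $u$, grade $j$ shows that $\nabla u_j$ lies in
$\ker\nabla\cap\im\nabla=0$. Thus $u_j$ is a constant in $\Z_+$. The factor
$\exp(u_j)$ preserves normal forms and changes $Y$ only by terms in
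$[\Z_+,\Z_+]$. We split it off and repeat until the remaining factor starts
above the grade of $e_\beta$.

We now prove \eqref{nonzero} by induction on the height of $\beta$, for all
$\nu$ and $v$ at once. If $\beta=\alpha_i$, then $c_\beta$ is, up to
normalization, the mean of $e^{\alpha_i(\phi)}$, which is positive. Otherwise
choose $i$ with $\beta(H_i)>0$. This is possible because $\beta\neq0$ on $\fh$
and the $H_i$ obey a linear relation with positive coefficients. Then
$\alpha_i(\nu)\ne0$. If not, $\alpha_i$ and $\beta$ would be distinct elements
of $\Pi(\nu)$, which forces $\beta(H_i)\le0$. Consequently the equation
\be\label{yeq}
\pa_xy+\alpha_i(v)\,y=1
\ee
has a unique periodic solution, and it is real. This solution has no zeros:
every zero would be an upward crossing, which is impossible for a periodic
function. By \eqref{riccati} with $c=1/y$,
\be
\LL'=\exp(f_i/y)\,\LL\,\exp(-f_i/y)=\pa_x+E+v',\qquad v'=v-H_i/y .
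\ee
Dividing \eqref{yeq} by $y$ shows that $1/y$ has mean $\alpha_i(\nu)$. Hence
$v'\in\PP_{s_i\nu}$.

It remains to compare the normal forms of $\LL$ and $\LL'$. Let $\mathcal U$ be
the sum of all positive root spaces other than that of $\alpha_i$. It is an
ideal of $\G_{\geq0}$, it contains $\Z_+$, and it is stable under the group
$SL(2)$ of the root $\alpha_i$. By \eqref{yeq},
\be
\LL_1=\exp(ye_i)\,\LL\,\exp(-ye_i)\ \in\ \pa_x+v+\mathcal U .
\ee
So $\LL_1$ can be brought to a normal form $\pa_x+\nu+Y$ by some
$\Theta_1=\exp(u)\exp(\phi)$ with $u$ a series in $\mathcal U$. In $SL(2)$ we
have the identity
\be
\exp(-ye_i)\exp(f_i/y)\exp(-ye_i)=\begin{pmatrix}0&-y\\1/y&0\end{pmatrix}
=\exp\big(\log|y|\,H_i\big)\,\dot s_i ,
\ee
where the representative $\dot s_i$ of $s_i$ is constant because $y$ has
constant sign. Therefore $\LL'$ is $\mathcal B$-equivalent to
$\dot s_i\LL_1\dot s_i^{-1}$. The element $\dot s_i\Theta_1\dot s_i^{-1}$ lies
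in $\mathcal B$ and brings the latter operator to the normal form
\be
\pa_x+s_i\nu+\dot s_iY\dot s_i^{-1}.
\ee
Since $s_i$ permutes the positive roots other than $\alpha_i$, it maps the
algebra $\Z_+$ of $\nu$ onto that of $s_i\nu$, and $s_i\beta\in\Pi(s_i\nu)$.
Thus $c_\beta$ vanishes for $v$ if and only if $c_{s_i\beta}$ vanishes for $v'$.
The root $s_i\beta=\beta-\beta(H_i)\alpha_i$ has smaller height, and this proves
\eqref{nonzero}.

The space $\PP_\nu$ is connected, so each $c_\beta$ has a fixed sign on it. We
choose the signs of the $e_\beta$ so that $c_\beta>0$, and define
\be\label{heis}
E_a=\sum_{\beta\in\Pi_a}e_\beta,\qquad
\HH_\nu=\mathcal C\oplus\bigoplus_a\ker\big(\ad E_a|_{\Z_a}\big).
\ee
By (A2), $\HH_\nu$ is abelian. A unique constant transformation from the Cartan
subalgebra of $\Z_a$ makes all $c_\beta$, $\beta\in\Pi_a$, equal to one number
$\kappa_a>0$, their geometric mean weighted by the marks of $\Z_a$. The
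$\Z_a$-component of $Y$ is then $\kappa_aE_a$ plus terms of higher internal
grade. By (A2), successive constant conjugations with generators in $\im\ad E_a$
remove the parts of those terms in $\im\ad E_a$. Altogether we have constructed
$\Theta\in\mathcal B$ with
\be\label{dress}
\Theta\,\LL\,\Theta^{-1}=\pa_x+\nu+Y,\qquad
Y\text{ a constant series of positive grades in }\HH_\nu .
\ee
Each graded component of $\Theta$ is obtained from $v$ by finitely many smooth
operations.

\subsection{Admissible negative flows}

Consider periodic series in $\G$ whose grades are bounded below. Each is
uniquely the sum of a constant series in $\HH_\nu$ and a series in
\be
\mathcal M=\im\nabla\oplus\bigoplus_a\im\big(\ad E_a|_{\Z_a}\big),
\ee
where the last summands consist of constants. The operator
$\mathcal D=\nabla+\ad Y$ annihilates $\HH_\nu$. It preserves each summand of
$\mathcal M$, because $\ad Y$ commutes with $\nabla$ and with $\ad E_a$. On
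$\im\nabla$ it preserves the lowest grade of a series, and on $\im\ad E_a$ it
raises the lowest internal grade by exactly one. Hence, for $Z\in\mathcal M$,
\be\label{key}
\mathcal DZ=0\ \Longrightarrow\ Z=0,\qquad\qquad
(\mathcal DZ)_{\le0}=0\ \Longrightarrow\ Z_{<0}=0 .
\ee

For $K$ in $\HH_\nu^-=\HH_\nu\cap\G_{<0}$, define
\be\label{DK}
X_K=\Theta^{-1}K\Theta,\qquad D_K=(X_K)_{<0}.
\ee
Since $[\LL,X_K]=0$, the commutator $[\LL,D_K]=-[\LL,(X_K)_{\ge0}]$ has grades
both $\le0$ and $\geq0$. It equals $-\pa_xX_K^{(0)}$, so $D_K$ is admissible.
Moreover $D_K$ and $K$ have the same lowest grade.

Conversely, let $D$ be admissible and write $[\LL,D]=-\pa_x\chi$ with
$\chi\in\fh$ periodic. Then $[\LL,D+\chi]=[E,\chi]$ has positive grade, so
$Z=\Theta(D+\chi)\Theta^{-1}$ satisfies $(\mathcal DZ)_{\le0}=0$. Applying
\eqref{key} to the $\mathcal M$-component of $Z$ shows that $K=Z_{<0}$ is a
constant in $\HH_\nu^-$. Then $D=(\Theta^{-1}Z\Theta)_{<0}=D_K$. Finally, at
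$v=\nu$ the operator $\Theta$ is constant, so each $D_K$ is constant and
commutes with $E+\nu$. We conclude:

\begin{result}\label{r:vac}
For any affine Lie algebra and any real periodic field $v$ with mean $\nu$, the
map $K\mapsto D_K$ is a linear bijection from $\HH_\nu^-$ onto the admissible
potentials, and it preserves the lowest grade. In particular, $v$ admits a
$t_{-N}$ flow with $D^{(-N)}\ne0$ if and only if the constant vacuum $\nu$ does.
\end{result}

Rescaling the $e_\beta$ is an automorphism of $\Z$ that preserves the grade. The
allowed values of $N$ thus depend only on which roots vanish at $\nu$. The
classification also holds for \emph{complex constant} vacua. For these one
repeats the proof with constants in place of periodic functions, taking
$y=1/\alpha_i(\nu)$, replacing $\log|y|$ by any $\log y$, and normalizing
$e_\beta$ so that $c_\beta=1$.

\subsection{Commuting flows}

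Each $K\in\HH_\nu^-$ defines a vector field $\pa_Kv=[\LL,D_K]$ on $\PP_\nu$.
The positive flows of (A3) are also tangent to $\PP_\nu$, since their velocities
are total derivatives. For any two vector fields $\pa v=[\LL,A]$ and
$\pa'v=[\LL,A']$, the Jacobi identity gives
\be\label{curv}
[\pa,\pa']v=[\LL,\mathcal F],\qquad \mathcal F=\pa A'-\pa'A+[A,A'].
\ee

Let $\pa$ be a positive or negative flow with potential $A$, and put
$Z=\Theta A\Theta^{-1}-(\pa\Theta)\Theta^{-1}$. Differentiating \eqref{dress}
gives $\pa Y=\mathcal DZ$. The left side is a series in $\HH_\nu$ and the right
side lies in $\mathcal M$, so both vanish. By \eqref{key}, $Z$ is a series in
$\HH_\nu$ and commutes with every $K$. Conjugating back,
\be\label{evol}
\pa X_K=-[A,X_K].
\ee
For two negative flows, write $X=X_K$, $X'=X_{K'}$, and let $D,D'$ be their
negative parts. Then
\be
\mathcal F=-[D,X']_{<0}-[X,D']_{<0}+[D,D']=-[X,X']_{<0}=0 .
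\ee

Now let $A=(X_\Lambda)_{\ge0}$ be a positive flow, in the notation of (A3). The
series $Z=\Theta_-D_K\Theta_-^{-1}-(\pa_K\Theta_-)\Theta_-^{-1}$ obeys
$\pa_xZ+[E+Y_-,Z]=\pa_KY_-\in\ker\ad E$. The highest term of its component in
$\im\ad E$ would commute with $E$, so that component vanishes. Hence $Z$
commutes with $\Lambda$, and $\pa_KX_\Lambda=-[D_K,X_\Lambda]$. Together with
\eqref{evol} this gives
\be
\mathcal F=-[A,X_K]_{<0}+[D_K,X_\Lambda]_{\ge0}+[A,D_K]
=-[A,D_K]_{<0}-[A,D_K]_{\ge0}+[A,D_K]=0 .
\ee
Therefore:

\begin{result}\label{r:comm}
For every real $\nu$, the flows $\pa_K$, $K\in\HH_\nu^-$, commute on $\PP_\nu$
with each other and with all positive flows. The coefficients of $Y$ are
conserved by all of them.
\end{result}

The equation $\mathcal F=0$ is gauge covariant. It therefore also holds for the
KdV potentials obtained from \eqref{miura}, at any vertex.

\subsection{Beyond Type-I and Type-II}

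We make Result~\ref{r:vac} explicit for $\G=\fg[\lambda,\lambda^{-1}]$. Let
$\fl$ be the centralizer of $\nu$ in $\fg$, with simple ideals $\fl_a$ of
Coxeter numbers $h_a$. Then $\Z_a=\fl_a[\lambda,\lambda^{-1}]$, and (A2) shows
that $\HH_\nu$ is a free $\mathbb C[\lambda,\lambda^{-1}]$-module of rank $r$.
Hence $\HH_\nu\cap\G_{\ge-N}$ is a free $\mathbb C[\lambda]$-module of rank $r$.
It has codimension $r$ in its multiple by $\lambda^{-1}$, which is
$\HH_\nu\cap\G_{\ge-N-h}$.

Suppose that $\nu$ is dominant, so that the simple roots of $\fl$ are simple in
$\fg$. An element of $\ker\ad E_a$ whose internal grade is an exponent $j$ of
$\fl_a$ has the form $z+\lambda z'$, with $z,z'\in\fl_a$ of heights $j$ and
$j-h_a$. If $z=0$, then $z'$ has negative height and commutes with the principal
nilpotent element of $\fl_a$, so $z'=0$. The term $\lambda z'$ has grade
$j+h-h_a\ge j$. Every nonzero element of this kind thus has lowest grade $j$.

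For $\slh(r+1)$ we can treat every $\nu=\diag(\nu_1,\dots,\nu_{r+1})$. Extend
the sequence $\nu_p$ periodically to $p\in\mathbb Z$. A value of multiplicity
$d\geq2$ occupies positions $\dots<p_1<p_2<\cdots$ with $p_{i+d}=p_i+r+1$. It
contributes an ideal $\Z_a\cong\slh(d)$ whose generators have grades
$p_{i+1}-p_i$. The kernel of $\ad E_a$ is generated by the matrix powers
$E_a^j$, $1\le j<d$, and the lowest grade of $E_a^j$ is
\be
\Gamma_j=\min_i\,(p_{i+j}-p_i).
\ee
These generators occupy disjoint sets of off-diagonal entries, and $\mathcal C$
is diagonal, so no cancellation between lowest terms can occur. In summary:

\begin{result}\label{r:types}
For an untwisted algebra and any $\nu$, each block $(n-1)h<N\le nh$ contributes
exactly $r$ independent admissible potentials.
\begin{enumerate}
\item[(a)] If $\nu$ is dominant, they have $N=nh-j$. Here $j$ runs over the
exponents of $\fl$, including one exponent $0$ for each dimension of its center.
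\item[(b)] For $\slh(r+1)$, suppose that $\nu$ has $l$ distinct entries. Then
$l-1$ of the potentials have $N=n(r+1)$, and each entry of multiplicity $d$
contributes $N=n(r+1)-\Gamma_j$ for $1\le j<d$.
\end{enumerate}
\end{result}

The vacuum $\nu=0$ gives the Type-I hierarchy of \cite{AFGLZ}, and a regular
$\nu$ gives Type-II. The complete lists for $\slh(3)$ and $\slh(4)$, up to
cyclic rotation, are as follows. Different letters denote different entries, and
we show the values of $N$ in the first block.
\begin{center}
\begin{tabular}{c|ccc}
$\nu$ & $000$ & $aab$ & $abc$\\ \hline
$N$ & $1,2$ & $2,3$ & $3,3$
\end{tabular}

\medskip
\begin{tabular}{c|ccccccc}
$\nu$ & $0000$ & $aaab$ & $aabb$ & $abab$ & $aabc$ & $abac$ & $abcd$\\ \hline
$N$ & $1,2,3$ & $2,3,4$ & $3,3,4$ & $2,2,4$ & $3,4,4$ & $2,4,4$ & $4,4,4$
\end{tabular}
\end{center}
Two intermediate cases are easy to check directly. In both, a flow with
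$N\notin(r+1)\mathbb Z$ has a nonzero vacuum, contrary to the summary in
\cite[sec.~8.4]{AFGLZ}.

\begin{itemize}
\item \underline{$\slh(4)$, $\nu=\diag(a,-a,a,-a)$.} The matrices $\nu$ and $E$
anticommute. Hence $D=E^{-2}$, of grade $-2$, commutes with $E+\nu$.

\item \underline{$\slh(3)$, $\nu=\diag(a,a,-2a)$.} The potential
\be
D=(E+\nu-a)^{-1}=\begin{pmatrix}0&3a/\lambda&1/\lambda\\1&0&0\\0&1&0\end{pmatrix}
\ee
commutes with $E+\nu$ and has a nilpotent leading term of grade $-2$. Solving
\eqref{mkdv2} with a leading term in this root space and
$v=\pa_x(\phi_1H_1+\phi_2H_2)$ gives
\begin{subequations}
\begin{align}
\pa_t\pa_x\phi_1&=e^{2\phi_1-\phi_2}
-3a\,e^{-\phi_1-\phi_2}\pa_x^{-1}e^{2\phi_2-\phi_1},\\
\pa_t\pa_x\phi_2&=-3a\left(e^{2\phi_2-\phi_1}\pa_x^{-1}e^{-\phi_1-\phi_2}
+e^{-\phi_1-\phi_2}\pa_x^{-1}e^{2\phi_2-\phi_1}\right).
\end{align}
\end{subequations}
This system combines a Toda exponential with nonlocal terms like those of the
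negative even mKdV flow. Both right sides vanish at $\phi_1=ax$, $\phi_2=2ax$,
with $\pa_x^{-1}e^{\pm3ax}=\pm e^{\pm3ax}/(3a)$.
\end{itemize}

\section{Conclusions}

We extended the gauge-Miura correspondence of \cite{AFGLZ} to every affine Lie
algebra and every vertex, and described all of its fibers. In the standard
untwisted case two numbers measure its degeneracy. The Coxeter number counts the
mKdV \emph{flows} that merge, and the order of the Weyl group counts the
\emph{solutions} of those flows above a generic KdV solution. The affine Toda
theory accounts only for a special part of its KdV counterpart, on which the $r$
first integrals $I_j(R)$ vanish.

The commuting negative flows over a background are controlled by the centralizer
of its mean value. This yields hierarchies intermediate between Type-I and
Type-II. It also settles the question of a further type for smooth real periodic
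backgrounds, finite-gap or not: they admit the same negative flows as their mean
values.

Some cases are not covered. At levels not divisible by $ka_m$,
Result~\ref{r:lift} determines the lifts, but we have no uniform formula for
their number. Our proof of \eqref{nonzero} uses reality, so it does not apply to
complex periodic fields such as those of the sine-Gordon reduction.
Quasi-periodic backgrounds with incommensurate frequencies would require control
of small divisors in the inversion of $\nabla$.

\appendix

\section{Affine Lie algebras}
\label{s:app}

Throughout, $\G$ is the derived algebra of an affine Kac-Moody algebra modulo
its center. We use the following facts.

\begin{itemize}
\item[(A1)] \cite[chs.~6--8]{Kac} The subalgebra $\G_0=\fh$ is abelian of
dimension $r$, and $\G_{>0}$ is generated by the $e_i$. The only linear relation
among the simple roots restricted to $\fh$ is $\sum a_i\alpha_i=0$. Likewise
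$\sum a_i^\vee H_i=0$, with positive dual marks $a_i^\vee$. There are a simple
Lie algebra $\fg$ and an automorphism $\sigma$ of order $kh$, with eigenspaces
$\fg_j$, such that $\G$ is the twisted loop algebra
$L(\fg,\sigma)=\bigoplus_j\zeta^j\fg_{j\bmod kh}$ and the grade is the power of
$\zeta$. Multiplication by $\lambda=\zeta^{kh}$ commutes with all adjoint
actions and shifts roots by $k\sum a_i\alpha_i$.

\item[(A2)] \cite{DS}, \cite[ch.~14]{Kac} One has
$\G=\ker\ad E\oplus\im\ad E$, and the kernel is abelian. In the untwisted case
the kernel is a free $\mathbb C[\lambda,\lambda^{-1}]$-module on $r$ homogeneous
generators, whose grades are the exponents of $\fg$.

\item[(A3)] \cite{DS} Every operator $\pa_x+\bar E+b$ with $b\in\fb_-$ is
brought to the form $\pa_x+\bar E+q$, $q\in V$, by a unique $N_-$-valued gauge
transformation, which is a differential polynomial in $b$. Furthermore, there is
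an exponential $\Theta_-$ of a series of negative grades, with coefficients that
are differential polynomials in $v$, such that
$\Theta_-\LL\Theta_-^{-1}=\pa_x+E+Y_-$ with $Y_-$ a series of negative grades in
$\ker\ad E$. For $\Lambda\in\ker\ad E$ of positive grade, set
$X_\Lambda=\Theta_-^{-1}\Lambda\Theta_-$ and $A=(X_\Lambda)_{\ge0}$. The
positive mKdV flows are $\pa v=[\LL,A]=\pa_xA^{(0)}$, and they commute.

\item[(A4)] \cite[ch.~3]{CG} Over an algebraically closed field of
characteristic zero, every element of a semisimple Lie algebra lies in a Borel
subalgebra. The invariant polynomials are generated by homogeneous
$I_1,\dots,I_r$. These are constant on $\xi+\fn_+$ for $\xi\in\fh$, and their
joint level sets in $\fh$ are the $W$-orbits. Over the regular semisimple
elements $R$, the pairs $(R,gB_+)$ with $g^{-1}Rg\in\fb_+$ form an unramified
covering of degree $|W|$. For regular $\xi$, the equations $I_j(R)=I_j(\xi)$
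define the orbit of $\xi$. On this orbit the flag with $g^{-1}Rg\in\xi+\fn_+$ is
unique and is given by the morphism $g\xi g^{-1}\mapsto gB_+$.

\item[(A5)] \cite[Thm.~8.5]{Kac} If $\tau$ is an automorphism of finite order of
a simple Lie algebra $\mathfrak s$, then $L(\mathfrak s,\tau)$ is a centerless
affine algebra. Its Chevalley generators $e_j$ can be chosen homogeneous of
degrees $d_j\ge0$ in the loop variable.
\end{itemize}

The structure of $\Z$ used in sec.~\ref{s:heis} follows from (A1) and (A5). The
centralizer $\fl$ of $\nu$ in $\fg$ is reductive and $\sigma$-stable, and
$\Z=L(\fl,\sigma)$. The center of $\fl$ gives $\mathcal C$. Each $\sigma$-orbit
of $d$ simple ideals gives an ideal $\Z_a$, which projection onto one of these
ideals $\mathfrak s$ identifies with $L(\mathfrak s,\sigma^d)$. The grade zero
part of $\Z_a$ lies in $\fh$ and is abelian. Hence all $d_j$ are positive, this
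part is the Cartan subalgebra of $\Z_a$, and the generators $e_j$ generate
$\Z_a\cap\G_{>0}$. They have definite grades and nonzero $\fh$-weights, so they
are root vectors for real roots of $\G$, and they can be chosen in the real
form.

\end{document}
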